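\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\half}{\tfrac12}
\numberwithin{equation}{section}

\title{Ghost realisations of higher-spin BMS$_3$ algebras\\ of arbitrary rank and central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realise the higher-spin BMS$_3$ algebra associated to any simple Lie algebra $\g$ and any $sl_2$ embedding, including BMS$_3$-$W_N$ for every $N$, using $\beta$-$\gamma$ systems whose $\beta$ fields are the supertranslation currents. The realisation is faithful and has generators in closed form. With ghosts alone it is unique up to automorphism and exists for exactly one Virasoro central charge, which for $W_N$ is $c_1=2(N-1)(2N^2+2N+1)$. A linear coupling to $\g$ currents gives every $c_1$, with any $c_2\neq0$. For the principal embedding with $\g\neq sl_2$, we prove that ordinary conformal matter cannot change $c_1$.
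\end{abstract}

\section{Introduction}

Asymptotic symmetries are one of the few firm guides to holography in flat space. In three dimensions they form the BMS$_3$ algebra \cite{BC}, generated by a Virasoro field $T$ and a self-commuting spin-2 field $M$, with central charges $c_1$ in the $TT$ product and $c_2$ in the $TM$ product. Higher-spin gauge fields enlarge this to a nonlinear algebra \cite{Afshar,Gonzalez} containing commuting supertranslation currents and equally many superrotation currents. Its operator product expansions (OPEs) soon become too long to write down, so a description by free fields is valuable.

Banerjee, Jatkar, Mukhi and Neogi \cite{BJMN} found realisations in which each supertranslation current is simply the field $\beta$ of a bosonic ghost system. We call these \emph{ghost realisations}. For BMS$_3$ they obtained $c_1=26$, which can be shifted by adding any chiral matter. For BMS$_3$-$W_3$ they solved an overdetermined ansatz and obtained $c_1=100$. They left open the extension to $W_N$ with $N>3$, and the problem of changing $c_1$ already for $W_3$. Related ghost constructions have since been given for extended supersymmetry \cite{BJLMN} and for linear BMS-like algebras \cite{FV}.

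A second line of work uses free bosons. Contracted $W$-algebras were studied systematically in Ref.~\cite{RR}, and Radobolja realised the spin-3 algebra with four bosons \cite{Rad}. Fredenhagen and H\"orl contracted the Miura transformation and realised the $W_N$ case with $2(N-1)$ bosons, for all $N$, all $c_1$ and all $c_2\ne0$ \cite{FH}; a bulk interpretation for spin 3 appears in Ref.~\cite{DDF}. In these constructions the supertranslations are composite fields, so the questions about ghost realisations are not answered by them.

Here we answer both questions, for every simple Lie algebra $\g$ and every nonzero $sl_2$ embedding. Let $s_1,\dots,s_r$ be the spins of the corresponding $W$-algebra, let $x$ be the Cartan generator of the $sl_2$, and put
\begin{equation}\label{cstar}
c_*=\sum_{i=1}^r 2\,(6s_i^2-6s_i+1).
\end{equation}
For any $c_2\neq0$ we prove the following.
\begin{enumerate}
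\item[(i)] A ghost realisation by $r$ pairs of spins $(s_i,1-s_i)$ exists if and only if $c_1=c_*$. It is faithful, and unique up to an automorphism of the ghost system.
\item[(ii)] Adjoining $\g$ currents of level $k$ gives a faithful realisation with $c_1=c_*-12(x,x)k$. Thus every $c_1$ occurs. The generators are given in Eq.~\eqref{main}.
\item[(iii)] For the principal embedding and $\g\neq sl_2$, a matter sector in which every field other than the identity has positive weight cannot change $c_1$.
\end{enumerate}

The proofs do not need the nonlinear OPEs explicitly. We treat the mismatch between the ghost OPEs and the desired ones as an anomaly, and solve its consistency condition. The underlying Lie algebroid of $W$-transformations is described in Ref.~\cite{LO}. That two quantisations of an algebroid differ by a classical cocycle is an idea of Beilinson and Drinfeld \cite{BD}, whose theory was applied to $W$-algebras in Ref.~\cite{Fortuna}. We compute the cohomology by the change of variables familiar from gauge anomalies \cite{BBH}; the affine and Virasoro cases are treated in Refs.~\cite{BDK,BN}. The proof of (iii) follows the logic of the Coleman--Mandula theorem and its conformal analogue \cite{CM,MZ}.

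As in Ref.~\cite{BJMN}, composite fields are normal ordered with respect to the highest-weight vacuum. Our algebras are therefore the ones also called Galilean, or flipped Carrollian \cite{FH}. The known conflict of this vacuum with unitarity \cite{GRR} remains.

\section{Higher-spin BMS$_3$ algebras}\label{sec:alg}

We begin with the classical $W$-algebra. Let $(\,,)$ be the invariant form on $\g$ in the standard normalisation, which is the trace form for $sl_N$. Fix nonzero elements with $[x,e]=e$, $[x,f]=-f$ and $[e,f]=2x$. Choose a basis $e_1=e,e_2,\dots,e_r$ of the centraliser $\g^e$ with $[x,e_i]=(s_i-1)e_i$, and let $f_i$ be the dual basis of $\g^f$. For the principal embedding in $sl_N$ the spins are $2,\dots,N$ and $12(x,x)=N(N^2-1)$.

Let $Z$ be the ring of polynomials in commuting fields $u_i$ of weight $s_i$ and their derivatives. Adjoin anticommuting test functions $\theta_i$ of weight $1-s_i$, with their derivatives, and call the result $\Omega=\bigoplus_p\Omega^p$, where $p$ counts the $\theta$'s. Summing over repeated indices, set
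\begin{equation}
u=u_ie_i,\qquad A=f+u,\qquad D=\del+\ad A .
\end{equation}
The gauge parameter $C$ that preserves the form of $A$ is defined by
\begin{equation}\label{Cdef}
(C,e_i)=\theta_i,\qquad DC\in\g^e\otimes\Omega .
\end{equation}
To solve this, let $P:\g\to[e,\g]$ vanish on $\g^e$ and invert $\ad f$ on $[f,\g]$. Then Eq.~\eqref{Cdef} is equivalent to $C=\theta_if_i-P(\del+\ad u)C$. Since $P(\del+\ad u)$ raises the eigenvalue of $\ad x$, the unique solution is the finite sum
\begin{equation}\label{C}
C=\sum_{n\ge0}\big(-P(\del+\ad u)\big)^n\,\theta_if_i .
\end{equation}
We write $C[X]$ when the $\theta_i$ are replaced by other elements $X_i\in\Omega$. At $u=0$ we have
\begin{equation}\label{uzero}
C=\sum_i\sum_{n=0}^{2s_i-2}\del^n\theta_i\,(-P)^nf_i,\qquad
DC=\sum_i\del^{2s_i-1}\theta_i\,(-P)^{2s_i-2}f_i .
\end{equation}
The vectors in the first sum form a basis of $\g$, and those in the second form a basis of $\g^e$.

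The Poisson bracket of the classical $W$-algebra is $\{\int\theta_iu_i,u\}=DC$ \cite{DS,DKV}. Its Virasoro field is $\ell=\half(A,A)$. The charge $\int\varepsilon\ell$ corresponds to $\theta_i=\varepsilon\,(A,e_i)$, for which
\begin{equation}\label{vir}
C_\varepsilon=\varepsilon A-\varepsilon'x-\half\varepsilon''e,\qquad
DC_\varepsilon=\sum_i(\varepsilon u_i'+s_i\varepsilon'u_i)\,e_i-\half\varepsilon'''e .
\end{equation}
Thus every $u_i$ other than $u_1$ is primary, and $\delta\ell=\varepsilon\ell'+2\varepsilon'\ell-(x,x)\varepsilon'''$.

We use the following known facts about the quantum $W$-algebra at level $1/\hbar$ \cite{FF,KW,DK}. As a family over power series in $\hbar$, it is freely generated by fields $U_i$ of weight $s_i$, meaning that ordered monomials in the $\del^nU_i$ form a basis. Their OPEs are
\begin{equation}
U_i(z)U_j(w)\sim\hbar\,H^{(0)}_{ij}(U)+\hbar^2H^{(1)}_{ij}(U)+\cdots ,
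\end{equation}
where each $H^{(n)}$ is a sum of poles with normal-ordered polynomial coefficients, and $H^{(0)}$ is the classical bracket. There is a Virasoro field $L$ such that $\hbar L$ belongs to the family and reduces to $\ell$ at $\hbar=0$. Its central charge is $-12(x,x)/\hbar+c^{(0)}+O(\hbar)$ for a constant $c^{(0)}$.

Now take two commuting copies at levels $k_\pm=\pm\rho+\kappa/2$, and define
\begin{equation}
u_i=U_i^+,\qquad W_i=k_+U_i^++k_-U_i^-,\qquad\text{so that}\qquad U_i^-=u_i+\frac{W_i-\kappa u_i}{k_-}.
\end{equation}
The flat limit is $\rho\to\infty$ at fixed $\kappa$. It is the usual contraction, since the rescaled difference $(k_+U_i^+-k_-U_i^-)/2\rho$ tends to $u_i$. The OPEs have finite limits:
\begin{equation}\label{bms}
\begin{split}
u_i(z)u_j(w)&\sim0,\qquad\qquad W_i(z)u_j(w)\sim H^{(0)}_{ij}(u),\\
W_i(z)W_j(w)&\sim\kappa H^{(0)}_{ij}(u)+\dot H^{(0)}_{ij}(u;W-\kappa u)+2H^{(1)}_{ij}(u).
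\end{split}
\end{equation}
Here $\dot H^{(0)}(u;y)$ is the sum of all terms obtained from $H^{(0)}(u)$ by replacing one factor $\del^nu_l$ by $\del^ny_l$. Ordered monomials in $u_i$, $W_i$ and their derivatives form a basis before the limit. Reordering uses only the OPEs and so introduces no divergent coefficients. Hence the limit is freely generated by the supertranslations $u_i$ and superrotations $W_i$. We call this algebra $\cB_\kappa$. Any fields obeying Eq.~\eqref{bms} define a realisation of it \cite{DK}.

The same expansion shows that $T=L^++L^-$ has a limit, equal to $\no{(A,e_i)W_i}$ plus an element of $Z$. It acts on $u$ as in Eq.~\eqref{vir}. Together with $M=b\,\ell$, for any constant $b\neq0$, it generates BMS$_3$ with
\begin{equation}\label{charges}
c_1=2c^{(0)}-12(x,x)\kappa,\qquad c_2=-12(x,x)\,b .
\end{equation}
So $\kappa$ and $c_1$ are equivalent parameters, while $c_2$ is a matter of normalisation. We will identify $\beta_i$ with $u_i$. To identify it with $b\,u_i$ instead, one rescales $\beta_i$ and $\gamma_i$ oppositely.

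\section{Free fields and higher-spin BMS$_3$}\label{sec:free}

It is convenient to integrate all currents against the $\theta_i$, which have regular OPEs with everything. We write $\int X$ for $X$ modulo total derivatives, and $[\int X,Y]$ for the first-order pole of $X(z)Y(w)$. This operation is a derivation of normal-ordered products and defines a graded Lie bracket on integrals. With $\bW=\int\theta_iW_i$, the $Wu$ OPE reads
\begin{equation}\label{Wu}
[\bW,u]=DC .
\end{equation}
Introduce ghosts of weights $(s_i,1-s_i)$ with $\gamma_i(z)\beta_j(w)\sim\delta_{ij}/(z-w)$, and put $\gamma=\gamma_if_i$. Then Eq.~\eqref{Wu} is solved by
\begin{equation}\label{W0}
u_i=\beta_i,\qquad \int\theta_iW^0_i=\int\no{(DC,\gamma)} .
\end{equation}
The difficulty lies in the $WW$ OPE. Double contractions of the ghosts must reproduce the quantum corrections in Eq.~\eqref{bms}, which we do not know explicitly.

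To compare the two, define an odd derivation $Q$ of $\Omega$, commuting with $\del$, by
\begin{equation}
Qu=DC,\qquad Q\theta_i=-\half([C,C],e_i).
\end{equation}
The quantity $Y=QC+\half[C,C]$ satisfies $(Y,e_i)=0$, and $DY=Q^2u$ takes values in $\g^e$. Uniqueness in Eq.~\eqref{Cdef} gives $Y=0$. Therefore
\begin{equation}\label{QC}
QC=-\half[C,C],\qquad Q^2=0 .
\end{equation}
We split $Q=Q_u+Q_\theta$ according to the variable on which it acts. Note also that $\del$ and $D$ are injective on expressions of positive degree in $\theta$, as one sees from the highest derivative of $\theta$ present.

For any fields $W_i$ obeying Eq.~\eqref{Wu}, consider
\begin{equation}\label{F}
\cF(W)=\half[\bW,\bW]+\bY,\qquad \bY=\int\no{(Q\theta_i)W_i}.
\end{equation}
On $\Omega$ the charge $\bW$ acts as $Q_u$, and $[\int\no{X_iW_i},u]=DC[X]$ for $X_i\in\Omega$. Hence
\[
[\cF,u]=Q_uQu+Q_\theta Qu=0 .
\]
In $\cB_\kappa$ the functional $\cF$ is at most linear in $W$, so it has the form $\int\no{X_iW_i}+\int\omega$ with $X_i,\omega\in\Omega^2$. Since it commutes with $u$, we get $DC[X]=0$ and thus $X=0$. Similarly $\cF(W^0)$ is at most linear in $\gamma$ and commutes with $\beta$, so it contains no $\gamma$. In both cases, then, $\cF$ lies in $\int\Omega^2$. Because the $\theta_i$ are arbitrary, Eq.~\eqref{F} expresses the entire $WW$ OPE in terms of this one functional. Our task is to match its value $\cF_\kappa$ in $\cB_\kappa$.

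The dependence on $\kappa$ is explicit. Write $W=\widetilde W+\kappa u$ in $\bY$ and on the right of Eq.~\eqref{bms}. The $\widetilde Wu$ OPE, which is all that is needed for reordering, does not involve $\kappa$. The only terms of $\cF_\kappa$ that contain $\kappa$ are therefore $\frac\kappa2\int(DC,C)$ and $\kappa\int(QC,u)$. Adding them gives
\begin{equation}\label{Gamma}
\cF_\kappa=\cF_0+\kappa\,\Gamma,\qquad
\Gamma=\half\int\Big((\del C,C)+(f,[C,C])\Big).
\end{equation}

We also have some freedom. Let $\cA$ be an independent matter sector, possibly trivial, on which $Q$ acts as zero. Adding $w_i\in Z\otimes\cA$ to $W_i$ preserves Eq.~\eqref{Wu}. With $\bw=\int\theta_iw_i$, the definition \eqref{F} gives
\begin{equation}\label{shift}
\cF(W+w)=\cF(W)+Q\bw+\half[\bw,\bw].
\end{equation}
The last term vanishes when $w_i\in Z$.

Next we derive the consistency condition. Suppose $\cF(W)\in\int\Omega^2$, and let $\delta_i$ be the left variational derivative with respect to $\theta_i$. Varying Eq.~\eqref{F} gives $[\bW,W_i]=\delta_i\bY-\delta_i\cF$. The Jacobi identity $[\bW,[\bW,\bW]]=0$ gives
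\[
Q_u\cF=[\bW,\bY]=\int\no{(Q_uQ\theta_i)W_i}+\int\no{(Q\theta_i)[\bW,W_i]} .
\]
Combining these, and using $Q_\theta\cF=\int(Q\theta_i)\,\delta_i\cF$, we find
\begin{equation}\label{WZ}
Q\cF=\int\no{(Q_uQ\theta_i)W_i}+\int\no{(Q\theta_i)\,\delta_i\bY}.
\end{equation}
Each term on the right contains exactly one $W$. Reassociating the products and integrating by parts turns the right side into $\int\no{(Q^2\theta_i)W_i}=0$ plus corrections. The corrections come from contracting that single $W$ with elements of $\Omega$. They lie in $\int\Omega^3$ and are determined by Eq.~\eqref{Wu} alone, so they are the same for $\cB_\kappa$ and for the ghosts. Subtracting,
\begin{equation}\label{closed}
Q\big(\cF_\kappa-\cF(W^0)\big)=0 .
\end{equation}

To solve this condition we change the odd variables of $\Omega$. In place of the $\del^n\theta_i$, take the $\dim\g$ components of $C$ together with all the $\del^nQu_i$. By Eq.~\eqref{uzero} this substitution is invertible at $u=0$. Terms containing $u$ multiply $\theta$-variables of strictly lower weight, so the full substitution is triangular and has a polynomial inverse.

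In the new variables $\Omega$ is a tensor product of two complexes. One is generated by the pairs $(\del^nu_i,Q\del^nu_i)$, and its cohomology consists of the constants. The other is generated by $C$, and by Eq.~\eqref{QC} it is the Chevalley--Eilenberg complex of $\g$. As $\g$ is simple,
\begin{equation}\label{coh}
H^1(\Omega)=H^2(\Omega)=0,\qquad H^3(\Omega)=\mathbb{C}\cdot(C,[C,C]).
\end{equation}

Now let $\omega\in\Omega^2$ satisfy $Q\int\omega=0$, that is, $Q\omega=\del\eta$. Then $\del Q\eta=0$, so $Q\eta=0$. By Eq.~\eqref{coh}, $\eta=-\frac\alpha{12}(C,[C,C])+Q\chi$ for a number $\alpha$ and some $\chi\in\Omega^2$. On the other hand, Eq.~\eqref{QC} gives
\begin{equation}
Q(\del C,C)=-\half(\del C,[C,C])=-\tfrac16\,\del(C,[C,C]).
\end{equation}
It follows that $\omega-\frac\alpha2(\del C,C)-\del\chi$ is closed, and hence exact. Since $(f,[C,C])=-2Q(f,C)$ is also exact, $\int\omega$ equals $\alpha\Gamma$ plus a $Q$-exact term.

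We apply this to Eq.~\eqref{closed} at $\kappa=0$ and then use Eq.~\eqref{Gamma}. There are a number $\kappa_*$ and polynomials $F_i\in Z$, independent of $\kappa$, such that
\begin{equation}\label{key}
\cF_\kappa=\cF(W^0)+Q\!\int\theta_iF_i+(\kappa-\kappa_*)\,\Gamma .
\end{equation}
Since $Q$ preserves weight, $F_i$ may be taken to have weight $s_i$. Comparing with Eq.~\eqref{shift}, we conclude that \emph{the fields $u_i=\beta_i$ and $W_i=W^0_i+F_i(\beta)$ realise $\cB_{\kappa_*}$.}

The $F_i$ are polynomials in the supertranslations, so omitting them is only a change of generators. The algebra generated by the explicit fields \eqref{W0} is already the higher-spin BMS$_3$ algebra.

\section{Central charge, faithfulness and uniqueness}\label{sec:c}

We now determine $c_1$. Consider the twisted energy-momentum tensor
\begin{equation}
T^0=-\sum_i\Big(s_i\,\no{\beta_i\del\gamma_i}+(s_i-1)\,\no{\del\beta_i\,\gamma_i}\Big)+\half\del^3\gamma_1 .
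\end{equation}
The pair $(\beta_1,\gamma_1)$ has spins $(2,-1)$, and the last term is the twist of Ref.~\cite{BJMN}, which preserves the Virasoro algebra and its central charge. So $T^0$ has central charge $c_*$. It acts on $\beta$ as in Eq.~\eqref{vir}.

Let $T$ be any Virasoro field of the ghost system with the same action on $\beta$. Then $T-T^0$ commutes with every $\beta_i$ and so lies in $Z$. Let $F$ be its weight-2 part, and write
\[
T^0(z)F(w)\sim\frac{n}{(z-w)^4}+\frac{J(w)}{(z-w)^3}+\frac{2F(w)}{(z-w)^2}+\frac{\del F(w)}{z-w},
\]
where $n$ is a number and $J\in Z$ has weight 1. The fourth-order pole of $TT$ gives $c_1=c_*+4n$. The weight-2 part of the second-order pole gives $4F-\del J=2F$, so $F=\half\del J$. By Eq.~\eqref{vir} the field $J$ is primary, and therefore
\[
n=L_2F=\tfrac32L_1J=0 ,
\]
where $L_m$ are the modes of $T^0$. Thus \emph{every ghost realisation without matter has $c_1=c_*$.} In particular, $\kappa_*$ is the value that gives $c_1=c_*$ in Eq.~\eqref{charges}.

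To prove faithfulness, regard the $\del^nW_i^0$ as linear forms in the variables $\del^m\gamma_j$, with coefficients in $Z$. They are linearly independent at $u=0$ by Eq.~\eqref{uzero}. Hence they are linearly independent over the fraction field of $Z$, and so algebraically independent over $Z$. Take a nonzero element of $\cB_{\kappa_*}$ of degree $d$ in the $W$'s. Contractions lower the degree in $\gamma$. The part of its image of degree $d$ in $\gamma$ is therefore its leading polynomial evaluated on these forms, which is nonzero.

Finally, two ghost realisations without matter differ by $W_i\to W_i+w_i$, where $w_i\in Z$ and $Q\bw=0$. Thus $Q(\theta_iw_i)=\del\eta$ with $\eta$ closed. By Eq.~\eqref{coh}, $\eta=Q\chi$ and then $\theta_iw_i-\del\chi=QG$ for some $G\in Z$. This means that $\bw=\int(Qu_i)\,\delta G/\delta u_i$. By Eq.~\eqref{W0}, it is exactly the change produced by
\[
\beta_i\to\beta_i,\qquad\gamma_i\to\gamma_i+\frac{\delta G}{\delta\beta_i},
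\]
which is the automorphism generated by the charge $\int G$. This completes the proof of (i).

\section{Arbitrary central charges}\label{sec:arb}

By Eqs.~\eqref{Gamma} and \eqref{shift}, we can shift $\kappa$ by $k$ if we find a matter coupling with $Q\bw+\half[\bw,\bw]=k\Gamma$. The term $(\del C,C)$ in $\Gamma$ suggests a current algebra. Take currents $j_y=(y,j)$, for $y\in\g$, with
\begin{equation}
j_y(z)\,j_{y'}(w)\sim\frac{k\,(y,y')}{(z-w)^2}+\frac{j_{[y,y']}(w)}{z-w},
\end{equation}
and assign weight $1-m$ to $j_y$ when $[x,y]=my$. For $\bw=\int(C,j-kf)$ we find
\begin{equation}
\begin{split}
Q\bw&=-\half\int([C,C],j)+\frac k2\int([C,C],f),\\
\half[\bw,\bw]&=\half\int([C,C],j)+\frac k2\int(\del C,C).
\end{split}
\end{equation}
The currents cancel in the sum, which equals $k\Gamma$. This coupling therefore turns any realisation of $\cB_\kappa$ into one of $\cB_{\kappa+k}$.

Applying it to the ghosts gives our main formula:
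\begin{equation}\label{main}
u_i=\beta_i,\qquad
\int\theta_iW_i=\int\Big(\no{(DC,\gamma)}+(C,\,j-kf)+\theta_iF_i(\beta)\Big),
\end{equation}
with $C$ as in Eq.~\eqref{C}. \emph{These fields realise the higher-spin BMS$_3$ algebra with}
\begin{equation}\label{c1}
c_1=c_*-12(x,x)\,k .
\end{equation}
As before, the $F_i$ only select a basis of generators. The new terms contain no $\gamma$, so the proof of faithfulness is unchanged. This establishes (ii). The currents have a Wakimoto realisation at every level \cite{Frenkel}, so Eq.~\eqref{main} can be written entirely in free fields.

For BMS$_3$-$W_N$ the result is
\begin{equation}
c_1=2(N-1)(2N^2+2N+1)-N(N^2-1)\,k .
\end{equation}
Without currents this gives $26,100,246,\dots$ for $N=2,3,4,\dots$. The value $c_1=0$ familiar from Einstein gravity occurs at $k=4+\frac{2}{N(N+1)}$.

\section{Spin 3 and an SU(2) extension}\label{sec:ex}

Let us work out the spin-3 case left open in Ref.~\cite{BJMN}. In terms of matrix units, take $f=E_{21}+E_{32}$, $x=E_{11}-E_{33}$ and $e=2(E_{12}+E_{23})$. Write $u=p\,(E_{12}+E_{23})+vE_{13}$, so that $\ell=2p$. For the parameter $\theta$ of the spin-3 transformation, Eq.~\eqref{Cdef} gives
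\begin{equation}
C=\begin{pmatrix}
d&\ d'-\half p\theta'+v\theta\ &d''-\half(p\theta')'-3pd\\[1mm]
-\half\theta'&-2d&-d'+\half p\theta'+v\theta\\[1mm]
\theta&\half\theta'&d
\end{pmatrix},\qquad d=\tfrac16\theta''-\tfrac13p\theta .
\end{equation}
The components of $DC$ are
\begin{equation}
\begin{split}
\delta p&=v'\theta+\tfrac32v\theta',\\
\delta v&=\tfrac16\theta^{(5)}-\tfrac53p\theta'''-\tfrac52p'\theta''-\tfrac32p''\theta'-\tfrac13p'''\theta+\tfrac83\,(p^2\theta'+pp'\theta).
\end{split}
\end{equation}

To reach the conventions of Ref.~\cite{BJMN}, choose $U_1=\hbar L/4$, and choose $U_2$ so that $\nu U_2/\hbar$ is the spin-3 primary in Zamolodchikov's normalisation, where $\nu^2=-2/5$. The generators used there, with $c_2=12a$, are then
\begin{equation}
T=4W_1,\qquad W=\nu W_2,\qquad M=-a\,p,\qquad V=-\half\nu a\,v .
\end{equation}
With their ghost normalisation, $M=\beta_2$ and $V=-\beta_3/\sqrt{15}$, Eq.~\eqref{W0} reproduces every $\gamma$-dependent term of their spin-3 current. Their one remaining term, a multiple of $\beta_3$, plays the role of $F_2$.

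Write $j_{mn}$ for the current of $E_{mn}$, which has weight $1+m-n$, and define
\begin{equation}
\begin{gathered}
I=j_{12}+j_{23}-2k,\qquad K=j_{12}-j_{23}-\del j_{13},\\
S=j_{11}-2j_{22}+j_{33}-\del K-3p\,j_{13}.
\end{gathered}
\end{equation}
Integrating by parts in $\int(C,j-kf)$, we obtain the terms to be added to the generators:
\begin{equation}
\begin{split}
\Delta T&=j_{21}+j_{32}+\del(j_{11}-j_{33})+(p-\del^2)I+v\,j_{13},\\
\Delta W&=\nu\Big[\,j_{31}-\half\del\big(j_{32}-j_{21}-pK\big)+\tfrac16\del^2S-\tfrac13pS+vI\,\Big].
\end{split}
\end{equation}
The fields $T+\Delta T$, $W+\Delta W$, $M$ and $V$ generate BMS$_3$-$W_3$ with $c_1=100-24k$, which vanishes at $k=25/6$. As a check, consider the sixth-order pole of $WW$. Contractions between currents add $-40k$, and the term $-2k\nu v$ contracted with $W$ adds $32k$. The total is $-8k$, one third of the change in $c_1$, as required.

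Non-principal embeddings give non-abelian extensions of BMS$_3$. The minimal embedding in $sp(4)$ has an SU(2) triplet of spin 1, a bosonic doublet of spin $\frac32$ and one field of spin 2. Its contraction contains BMS$_3$ and affine SU(2), and all its OPEs close on the generators. It is realised by six ghost pairs with $c_*=6+22+26=54$.

This example provides a further check. At level $k_\pm$ the uncontracted algebra has central charge $10k_\pm/(k_\pm+3)-6k_\pm-1$ and SU(2) level $k_\pm+\half$ \cite{KW}. The contraction has $c_1=18-6\kappa$ and SU(2) level $\kappa+1$, so $c_1=54$ predicts level $-5$. This is indeed the level of the ghost bilinears, with $-4$ coming from the triplet and $-1$ from the doublet.

\section{Ordinary matter cannot change $c_1$}\label{sec:nogo}

Some of the currents just used have zero or negative weight, whereas for BMS$_3$ itself any conformal matter will do. We now show that such fields cannot be avoided. Take the principal embedding with $\g\ne sl_2$. The largest spin $s_r$ is then the Coxeter number $h>2$, the vector $e_r$ is a highest root vector, and $\dim\g=r(h+1)$.

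Let $\cA$ be a chiral algebra graded by non-negative weights, with only multiples of the identity at weight zero. Suppose the ghosts together with $\cA$ realise $\cB_\kappa$, with $u_i=\beta_i$ and $W_i$ of weight $s_i$. The differences $w_i=W_i-W^0_i$ commute with $\beta$, so they lie in $Z\otimes\cA$. By Eq.~\eqref{shift},
\begin{equation}\label{MC}
Q\bw+\half[\bw,\bw]\in\textstyle\int\Omega^2 .
\end{equation}
Let $a_i\in\cA$ be the value of $w_i$ at $u=0$. The field $T$ is the sum of $T^0$, a multiple of $u_1$, and a multiple $t$ of $a_1$. The $TT$ OPE shows that $t$ obeys the Virasoro OPE. We will prove that $t=0$.

For $y\in\cA$ and $\mu\neq0$, let $y[\mu]=\int e^{\mu z}y$ denote the class of $y$ in $\cA/(\del+\mu)\cA$. The class of the identity vanishes. These modes satisfy
\begin{equation}\label{witt}
\big[t[\mu],t[\mu']\big]=(\mu-\mu')\,t[\mu+\mu']\qquad(\mu,\mu'>0),
\end{equation}
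and the higher-spin charge $R=\int a_r$ acts on them as a derivation. We find its eigenvalues by evaluating Eq.~\eqref{MC} on the constant backgrounds
\[
A_v=f+v\,e_r,\qquad v\neq0 .
\]
Since $u_r$ has weight $h\ge s_i$, it can multiply only the identity of $\cA$ in $w_i$. On all these backgrounds, therefore, $w_i=a_i$ up to a constant. This is where the assumption on the spectrum is essential.

We use the following results of Kostant \cite{Kostant}. The element $A_v$ is regular semisimple. The automorphism $\sigma=\exp(2\pi i\ad x/h)$ acts on its centraliser $\mathfrak h_v$ as a Coxeter element. No root vanishes on an eigenvector of $\sigma$ in $\mathfrak h_v$ with eigenvalue $e^{2\pi i/h}$.

The elements $\xi\in\mathfrak h_v$ are constant solutions of $D\xi=0$. By uniqueness in Eq.~\eqref{Cdef} they are determined by the $r$ numbers $(\xi,e_i)$. As $\dim\mathfrak h_v=r$, there is exactly one with $(\xi,e_i)=\delta_{ir}$. Comparing these numbers for $\xi$ and $\sigma\xi$ shows that $\sigma\xi=e^{2\pi i/h}\xi$, so no root vanishes on $\xi$.

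Let $E$ be a root vector for $\mathfrak h_v$ with $[A_v,E]=-E$. Then $D(e^zE)=0$, and $[\xi,E]=nE$ with $n\ne0$. Substitute $C=\eta_1\xi+\eta_2e^zE$ in Eq.~\eqref{MC}, where $\eta_1,\eta_2$ are anticommuting constants. We have $Qu=0$ and $QC=-\eta_1\eta_2\,n\,e^zE$, so the equation becomes
\begin{equation}\label{eigen}
\big[R,y_E[1]\big]=n\,y_E[1],\qquad y_E=(E,e_i)\,a_i .
\end{equation}

We claim that the vectors with components $(E,e_i)$ span $\mathbb C^r$ as $v$ and $E$ vary. First we count them. The element $A_{\tau^h}$ is conjugate to $\tau A_1$ by $\tau^{\ad x}$, and $\ad A_1$ has $rh$ nonzero eigenvalues, counted with multiplicity. Each $v$ arises from $h$ values of $\tau$, so
\[
\sum_{v\ne0}\dim\ker(\ad A_v+1)=r .
\]
Next we check independence. For $\theta_i$ proportional to $e^z$, the map $\theta\mapsto DC$ is an $r\times r$ matrix. Its entries come from coefficients of weight at most $2h-1$, so it has the form $\mathsf m_0+v\,\mathsf m_1$, and $\mathsf m_0$ is invertible by Eq.~\eqref{uzero}. The vector $(E,e_i)$ is thus an eigenvector of $\mathsf m_0^{-1}\mathsf m_1$ with eigenvalue $-1/v$. Vectors from different $v$ lie in different eigenspaces. For fixed $v$, the map $E\mapsto(E,e_i)$ is injective by uniqueness in Eq.~\eqref{Cdef}. This proves the claim.

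It follows from Eq.~\eqref{eigen} that $t[1]$ lies in a sum of eigenspaces of $R$ with nonzero eigenvalues $n_1,\dots,n_r$. Now $t$ is homogeneous, $\del$ raises weight by one, and $R$ raises it by $h-1$. A dilatation therefore shows that for $t[\mu]$, with $\mu>0$, the possible eigenvalues are $n_i\mu^{h-1}$.

The left side of Eq.~\eqref{witt} involves only the eigenvalues $n_i\mu^{h-1}+n_j\mu'^{\,h-1}$, and the right side only the eigenvalues $n_l(\mu+\mu')^{h-1}$. For $h>2$ these are different polynomials, since only the latter contain mixed terms. Choose $\mu\neq\mu'$ so that the two finite sets of values are disjoint. Both sides must then vanish.

Thus $t=(\del+\lambda)y$ for some $y\in\cA$, where $\lambda=\mu+\mu'$. Solving weight by weight gives $y=t/\lambda-\del t/\lambda^2+\cdots$. This series must terminate, so $\del^mt=0$ for some $m$. Then $t(z)t(w)$ has no poles. Its second-order pole is $2t$, and hence $t=0$.

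The field $T$ therefore lies in the ghost system, and section~\ref{sec:c} gives $c_1=c_*$. This proves (iii). In particular, neither a unitary conformal field theory nor a copy of the $W_N$ algebra can shift $c_1$ for BMS$_3$-$W_N$ with $N\ge3$.

\section{Conclusions and Future Directions}

We have constructed ghost realisations of the higher-spin BMS$_3$ algebras for all simple $\g$, all nonzero $sl_2$ embeddings, all $c_1$ and all $c_2\ne0$. The argument also explains why the overdetermined spin-3 ansatz of Ref.~\cite{BJMN} had a solution. Since $H^2(\g)=0$ and $H^3(\g)$ is one-dimensional, the many conditions on the quantum corrections reduce to a single one, and it fixes $c_1=c_*$. Currents of level $k$ move $c_1$ to any other value. For the principal embeddings beyond $sl_2$, ordinary matter cannot do so.

We have not treated $W_\infty$, for which the sum \eqref{cstar} diverges and some regularisation would be needed. Lie superalgebras are another natural extension, where the cohomology \eqref{coh} would have to be examined case by case. It would also be interesting to find the smallest matter sector that allows an arbitrary $c_1$, and to adapt Eq.~\eqref{main} to the symmetric ordering of Ref.~\cite{FH}.

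\end{document}
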